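\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cc}{{\bf c}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Zer}{Zer}
\DeclareMathOperator{\spec}{spec}

\title[Short proofs of two stability criteria]{Short proofs of two criteria for stability of shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\subset\R$ be a separated set. Ulanovskii and Zlotnikov characterized the $l^\infty$-stability of the $\Gamma$-shifts of a function $\G$ in terms of crystalline measures, and their $l^2$-stability in terms of interpolation in Paley--Wiener spaces. We give short, self-contained proofs of both theorems under the original hypotheses. The two directions of the first theorem come from the same elementary estimate: convolution with $\G$ almost commutes with multiplication by a slowly varying function. The second theorem follows by integrating a pointwise inequality.
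\end{abstract}

\maketitle

\section{Introduction}

\subsection{Function spaces and spectrum}
The Fourier transform is normalized by
$$\hat f(t)=\int_\R e^{-2\pi i xt}f(x)\,dx,$$
and $\check f$ stands for the inverse transform. The spectrum $\spec f$ of a tempered distribution $f$ is the support of $\hat f$. For a set $S\subset\R$ of finite measure, the Paley--Wiener space is $PW_S:=\{\hat F: F\in L^2(S)\}$.

A measurable function $F$ belongs to the Wiener amalgam space $W$ when
$$\|F\|_W:=\sum_{k\in\Z}\|F\|_{L^\infty(k,k+1)}<\infty .$$
Such a function is integrable, so $\hat F$ is continuous. We write $\Zer(\hat F)$ for the set of real zeros of $\hat F$.

\subsection{Shifts along a separated set}
Throughout, $\Gamma\subset\R$ is a non-empty separated set: the infimum $\Delta(\Gamma)$ of the distances between its distinct points is positive. Let $1\le p\le\infty$. The $\Gamma$-shifts of a generator $\G$ are called \emph{$l^p$-stable} if, for some $C_1,C_2>0$,
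\begin{equation}\label{stab}
C_1\|\cc\|_p\le\Big\|\sum_{\gamma\in\Gamma}c_\gamma\G(\cdot-\gamma)\Big\|_p\le C_2\|\cc\|_p,\qquad \cc=\{c_\gamma\}\in l^p(\Gamma).
\end{equation}
The sums in \eqref{stab} make up the quasi shift-invariant space generated by $\G$. Stability is a standing assumption in the sampling theory of such spaces, see e.g. \cite{grs,uz1}.

\subsection{The problem and the two criteria}
\begin{problem}
Describe the pairs $(\Gamma,\G)$ for which \eqref{stab} holds.
\end{problem}

For $\Gamma=\Z$ and $\G\in W$, the answer is due to Jia and Micchelli \cite{jm}: no coset $\Z+b$ may be contained in $\Zer(\hat\G)$. Non-uniform shifts of special generators were treated in \cite{gs,hl,uz1}. Ulanovskii and Zlotnikov \cite{uz} found two criteria valid for every separated set. They are restated below as Theorems \ref{tint} and \ref{tcr}, and our purpose is to simplify their proofs.\footnote{Numbering and comparisons refer to the October 2024 arXiv text of \cite{uz}. The article \cite{uz2} appears to be its journal version; we were not able to consult it.}

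\begin{itemize}
\item Theorem \ref{tint} describes $l^2$-stability through interpolation. Its proof in \cite{uz} uses a rearrangement lemma and a splitting of the line into three sets. We replace these by the pointwise inequality \eqref{point}.

\item Theorem \ref{tcr}, the harder of the two, describes $l^\infty$-stability through crystalline measures. Apart from a compactness argument, its proof in \cite[Section 5]{uz} has three parts. The first passes from finite to bounded sequences by duality and a perturbation theorem for surjective operators. The second identifies the Fourier transform of a measure $\mu$ with $\mu*\G=0$, using the Wiener--L\'evy theorem and further estimates that exclude derivatives of point masses. The third is a two-parameter regularization of $\G$. We obtain the first two parts from one estimate, Lemma \ref{lcom}, together with Bernstein's inequality. The third disappears once $\mu$ is smoothed instead of $\G$.
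\end{itemize}

The tools are classical. The compactness argument is Beurling's method of weak limits \cite{beu}, and we use it just as \cite{uz} does. Commutators with slowly varying cutoffs appear in Sj\"ostrand's work \cite{sj}, in \cite{gor}, and in the theory of limit operators \cite{rrs,hs}. The inclusion $\spec\mu\subset\Zer(\hat\G)$ for solutions of $\mu*\G=0$ is a form of Wiener's Tauberian theorem \cite{wie}; see \cite{kor} and \cite[Theorem 9.3]{rud} for proofs by distributions. Our derivation of it uses a dual form of the local estimate in \cite[Lemma 9.2]{rud}. What this note adds is the observation that a single commutator estimate does the work in both directions of Theorem \ref{tcr}. No result of \cite{uz} is used, and no theorem on Wiener's algebra or spectral synthesis is assumed.

\section{\texorpdfstring{$l^2$}{l2}-stability and interpolation sets}

\begin{definition}
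We call $\Gamma$ an interpolation set for $PW_S$ if each sequence in $l^2(\Gamma)$ is the restriction to $\Gamma$ of a function from $PW_S$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.5]{uz}}]\label{tint}
Let $\G\in L^2(\R)$ be non-zero, with $|\hat\G|^2\in W$, and put $S_r:=\{t\in\R:|\hat\G(t)|>r\}$. The $\Gamma$-shifts of $\G$ are $l^2$-stable precisely when $\Gamma$ is an interpolation set for $PW_{S_r}$ for some $r>0$.
\end{theorem}

The proof is in Section \ref{sec4}.

\section{\texorpdfstring{$l^\infty$}{l-infinity}-stability and crystalline measures}

\subsection{Crystalline measures}
For a separated set $\Lambda$, let $M(\Lambda)$ be the space of measures
$$\mu=\sum_{\lambda\in\Lambda}c_\lambda\delta_\lambda,\qquad \{c_\lambda\}\in l^\infty(\Lambda).$$
These measures are tempered distributions. A set is \emph{locally finite} if it has finitely many points in each bounded interval.

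\begin{definition}
A measure $\mu\in M(\Lambda)$ is crystalline if $\hat\mu=\sum_{s\in S}a_s\delta_s$ for some locally finite set $S$. As usual, this equality is tested on functions from $C_c^\infty(\R)$.
\end{definition}

In the terminology of \cite{uz}, these are the sparse crystalline measures with bounded coefficients supported by $\Lambda$.

\subsection{Weak limits}
Translates $\Gamma_n=\Gamma-x_n$ \emph{converge weakly} to a separated set $\Gamma^*$ if, for any $R,\epsilon>0$, the inclusions
$$\Gamma_n\cap(-R,R)\subset\Gamma^*+(-\epsilon,\epsilon),\qquad \Gamma^*\cap(-R,R)\subset\Gamma_n+(-\epsilon,\epsilon)$$
hold for all large $n$. The collection of all such limits $\Gamma^*$ is denoted by $W(\Gamma)$.

\subsection{The criterion}
\begin{theorem}[{\cite[Theorem 3.3]{uz}}]\label{tcr}
Let $\G\in W\cap C(\R)$, and let $\Zer(\hat\G)$ be locally finite. The $\Gamma$-shifts of $\G$ are $l^\infty$-stable precisely when none of the spaces $M(\Gamma^*)$, $\Gamma^*\in W(\Gamma)$, contains a non-zero crystalline measure with spectrum in $\Zer(\hat\G)$.
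\end{theorem}

The proof is in Section \ref{sec5}, which is independent of Section \ref{sec4}.

\section{Interpolation sets: Proof of Theorem \ref{tint}}\label{sec4}

For a finitely supported sequence $\cc$ on $\Gamma$, set $P_\cc(t):=\sum_\gamma c_\gamma e^{-2\pi i\gamma t}$. The next lemma collects two textbook facts (see \cite{ou,you}).

\begin{lemma}\label{lbes}
{\rm(a)} There is a constant $K=K(\Gamma)$ such that
$$\int_\R|P_\cc|^2F\le K\|F\|_W\|\cc\|_2^2,\qquad 0\le F\in W.$$

{\rm(b)} For a bounded measurable set $S$, the set $\Gamma$ is an interpolation set for $PW_S$ if and only if $\int_S|P_\cc|^2\ge a\|\cc\|_2^2$ for some $a>0$ and all finitely supported $\cc$.
\end{lemma}

\begin{proof}
(a) Let $h(t):=2\big(\sin(\pi\delta t)/(\pi\delta t)\big)^2$, where $0<\delta<\Delta(\Gamma)$ is so small that $h\ge1$ on $[0,1]$. Since $\hat h$ vanishes outside $[-\delta,\delta]$,
$$\int_k^{k+1}|P_\cc|^2\le\int_\R|P_\cc(t)|^2h(t-k)\,dt=\hat h(0)\|\cc\|_2^2 .$$
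Multiply by $\|F\|_{L^\infty(k,k+1)}$ and sum over $k$.

(b) By (a), the map $\cc\mapsto\sum c_\gamma e^{2\pi i\gamma t}=\overline{P_{\bar\cc}(t)}$ extends to a bounded operator from $l^2(\Gamma)$ to $L^2(S)$. Its adjoint is $F\mapsto\hat F|_\Gamma$, and a Hilbert space operator is bounded below if and only if its adjoint is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tint}]
By Plancherel's theorem,
$$\Big\|\sum_\gamma c_\gamma\G(\cdot-\gamma)\Big\|_2^2=\int_\R|P_\cc|^2|\hat\G|^2.$$
Thus Lemma \ref{lbes}(a) gives the upper bound in \eqref{stab}, and by density the lower bound need only be considered for finitely supported $\cc$. Since $|\hat\G|^2\in W$, the number $m:=\|\hat\G\|_\infty$ is finite and each $S_r$ is bounded up to a null set. Almost everywhere,
\begin{equation}\label{point}
r^2{\bf 1}_{S_r}\le|\hat\G|^2\le m^2{\bf 1}_{S_r}+\min\{r^2,|\hat\G|^2\}.
\end{equation}
Integrating against $|P_\cc|^2$ and using Lemma \ref{lbes}(a), we obtain
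$$r^2\int_{S_r}|P_\cc|^2\le\Big\|\sum_\gamma c_\gamma\G(\cdot-\gamma)\Big\|_2^2\le m^2\int_{S_r}|P_\cc|^2+K\eta(r)\|\cc\|_2^2,$$
where $\eta(r):=\sum_k\min\{r^2,\|\hat\G\|^2_{L^\infty(k,k+1)}\}$. By dominated convergence, $\eta(r)\to0$ as $r\to0$.

In view of Lemma \ref{lbes}(b), the left inequality shows that interpolation implies stability. The right one shows that stability implies interpolation as soon as $K\eta(r)<C_1^2$.
\end{proof}

\section{Crystalline measures: Proof of Theorem \ref{tcr}}\label{sec5}

As in \cite{uz}, the link between stability and crystalline measures is the equation $\mu*\G=0$. Theorem \ref{tcr} is the equivalence of $(i)$ and $(iii)$ below.

\begin{theorem}\label{teq}
Under the hypotheses of Theorem \ref{tcr}, each of these conditions implies the other two:
\begin{enumerate}
\item[$(i)$] the $\Gamma$-shifts of $\G$ fail to be $l^\infty$-stable{\rm;}
\item[$(ii)$] for some $\Gamma^*\in W(\Gamma)$, there is a non-zero $\mu\in M(\Gamma^*)$ with $\mu*\G=0${\rm;}
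\item[$(iii)$] for some $\Gamma^*\in W(\Gamma)$, there is a non-zero crystalline $\mu\in M(\Gamma^*)$ with $\spec\mu\subset\Zer(\hat\G)$.
\end{enumerate}
\end{theorem}

\subsection{Two inequalities}
For a complex Radon measure $\nu$, put $\|\nu\|_*:=\sup_x|\nu|([x,x+1])$. Cutting the line into unit intervals gives
\begin{equation}\label{conv}
\int_\R|F(x-y)|\,d|\nu|(y)\le\|\nu\|_*\|F\|_W,\qquad x\in\R,\quad F\in W\cap C(\R).
\end{equation}
If $\mu=\sum c_\lambda\delta_\lambda\in M(\Lambda)$, then $\|\mu\|_*\le(1+1/\Delta(\Lambda))\|\cc\|_\infty$, and the series $\mu*\G=\sum c_\lambda\G(\cdot-\lambda)$ converges locally uniformly to a bounded continuous function. By \eqref{conv}, the upper bound in \eqref{stab} always holds for $p=\infty$.

Define
$$\omega(\epsilon):=\big\|\min\{2,\epsilon|x|\}\,\G(x)\big\|_W .$$
Dominated convergence in the series defining this norm shows that $\omega(\epsilon)\to0$ as $\epsilon\to0$.

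\begin{lemma}\label{lcom}
Let $\|\nu\|_*<\infty$, and let $w$ satisfy $|w(x)|\le1$ and $|w(x)-w(y)|\le\epsilon|x-y|$ for all $x,y\in\R$. Then
$$\|(w\nu)*\G-w\cdot(\nu*\G)\|_\infty\le\|\nu\|_*\,\omega(\epsilon).$$
\end{lemma}

\begin{proof}
At a point $x$, the difference equals $\int(w(y)-w(x))\G(x-y)\,d\nu(y)$. Apply \eqref{conv} to $F(x)=\min\{2,\epsilon|x|\}\G(x)$.
\end{proof}

The lemma will be used twice: first when $\nu*\G=0$, and then when $(w\nu)*\G=0$.

\begin{lemma}[Bernstein's inequality]\label{lber}
There is an absolute constant $B$ such that $\|u'\|_\infty\le B\epsilon\|u\|_\infty$ whenever $\epsilon>0$ and $u$ is a bounded smooth function with $\spec u\subset[-\epsilon,\epsilon]$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $k$ with $\hat k=1$ on $[-2,2]$, and let $k_\epsilon(x):=\epsilon k(\epsilon x)$. Then $u=u*k_\epsilon$, so $u'=u*k_\epsilon'$, and one may take $B=\|k'\|_1$.
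\end{proof}

\subsection{Proof of Theorem \ref{teq}}
We prove four implications.

\medskip
\noindent{\bf Step 1.} $(i)\to(ii)$.
By $(i)$, there are $\mu_n\in M(\Gamma)$ whose coefficient sequences have supremum norm $1$, while $\|\mu_n*\G\|_\infty\to0$. After translating each $\mu_n$, we have $\mu_n\in M(\Gamma_n)$, where $\Gamma_n=\Gamma-x_n$, and $|\mu_n(\{0\})|>1/2$.

Fix $0<d<\Delta(\Gamma)$. Each interval $I_j=[jd,(j+1)d)$, $j\in\Z$, contains at most one point $\gamma_{j,n}$ of $\Gamma_n$. Pass to a diagonal subsequence such that, for each $j$, either this point is absent for all large $n$, or it is present for all large $n$ and
$$\gamma_{j,n}\to\gamma_j,\qquad \mu_n(\{\gamma_{j,n}\})\to c_j .$$
The points $\gamma_j$ are at least $\Delta(\Gamma)$ apart, and $\Gamma_n$ converges weakly to $\Gamma^*:=\{\gamma_j\}$. The measure $\mu:=\sum c_j\delta_{\gamma_j}$ lies in $M(\Gamma^*)$, and it is non-zero because $|c_0|\ge1/2$.

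For fixed $x$, the $j$-th term of the series $(\mu_n*\G)(x)$ is bounded by $\sup_{x-I_j}|\G|$, and these bounds are summable since $\G\in W$. As $\G$ is continuous, dominated convergence gives $(\mu*\G)(x)=\lim_n(\mu_n*\G)(x)=0$.

\medskip
\noindent{\bf Step 2.} $(ii)\to(i)$.
Normalize $\mu=\sum c_\gamma\delta_\gamma$ so that $c_\lambda=1$ for some $\lambda\in\Gamma^*$. Lemma \ref{lcom}, with $\nu=\mu$ and $w(x)=\max\{0,1-\epsilon|x-\lambda|\}$, gives
$$\Big\|\sum_{\gamma\in\Gamma^*}w(\gamma)c_\gamma\G(\cdot-\gamma)\Big\|_\infty\le\|\mu\|_*\,\omega(\epsilon).$$
This sum is finite, and one of its coefficients equals $1$.

Let $\Gamma-x_n$ converge weakly to $\Gamma^*$. For each $\gamma$ occurring in the sum, choose $\gamma(n)\in\Gamma-x_n$ with $\gamma(n)\to\gamma$. These points are distinct for large $n$. If \eqref{stab} held with $p=\infty$, it would hold with the same constants for every $\Gamma-x_n$. The function $\G$ is uniformly continuous, being continuous and vanishing at infinity, so we would get
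$$C_1\le\lim_{n\to\infty}\Big\|\sum_\gamma w(\gamma)c_\gamma\G(\cdot-\gamma(n))\Big\|_\infty\le\|\mu\|_*\,\omega(\epsilon).$$
This is false for small $\epsilon$.

\medskip
In the remaining two steps we smooth the measure $\mu\in M(\Gamma^*)$. For $\varphi\in C_c^\infty(\R)$, put $f_\varphi:=\mu*\check\varphi$. This function is smooth, it is bounded by \eqref{conv}, and
\begin{equation}\label{smooth}
\widehat{f_\varphi}=\varphi\hat\mu,\qquad f_\varphi*\G=(\mu*\G)*\check\varphi .
\end{equation}
The second identity is Fubini's theorem, which applies by \eqref{conv}.

\medskip
\noindent{\bf Step 3.} $(ii)\to(iii)$.
Take $s\in\spec\mu$ and $\epsilon>0$. Let $\varphi\in C_c^\infty(\R)$ be supported in $[s-\epsilon,s+\epsilon]$ and equal to $1$ near $s$. Then $f_\varphi\ne0$, and the function
$$w(x):=e^{-2\pi isx}f_\varphi(x)/\|f_\varphi\|_\infty$$
has $\|w\|_\infty=1$ and $\spec w\subset[-\epsilon,\epsilon]$. By Lemma \ref{lber}, $\|w'\|_\infty\le B\epsilon$. Apply Lemma \ref{lcom} to $w$ and $d\nu=e^{2\pi isx}dx$. Here $\|\nu\|_*=1$ and $(\nu*\G)(x)=\hat\G(s)e^{2\pi isx}$, whereas $(w\nu)*\G=f_\varphi*\G/\|f_\varphi\|_\infty=0$ by \eqref{smooth}. The lemma therefore reads
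$$|\hat\G(s)|\le\omega(B\epsilon).$$
Letting $\epsilon\to0$, we get $\spec\mu\subset\Zer(\hat\G)$.

In particular, $\spec\mu$ is locally finite. So, for small $\epsilon$, the function $w$ above has spectrum $\{0\}$. Lemma \ref{lber} then applies to $w$ with every positive bandwidth and gives $w'=0$. Hence $f_\varphi(x)=a_se^{2\pi isx}$ for some constant $a_s$, that is, $\hat\mu=a_s\delta_s$ near $s$. Since this holds at every point of the spectrum, $\hat\mu=\sum_{s\in\spec\mu}a_s\delta_s$.

\medskip
\noindent{\bf Step 4.} $(iii)\to(ii)$.
Let $\hat\mu=\sum_{s\in\Zer(\hat\G)}a_s\delta_s$. For each $\varphi\in C_c^\infty(\R)$, the sum $f_\varphi(x)=\sum_s a_s\varphi(s)e^{2\pi isx}$ is finite, and so
$$(f_\varphi*\G)(x)=\sum_{s\in\Zer(\hat\G)} a_s\varphi(s)\hat\G(s)e^{2\pi isx}=0 .$$
By \eqref{smooth}, $\varphi\cdot\widehat{\mu*\G}=0$ for every such $\varphi$. Thus $\mu*\G=0$. \qed

\begin{remark}
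Steps 1 and 2 use no assumption on $\Zer(\hat\G)$, and Step 2 invokes \eqref{stab} only for finitely supported sequences. Consequently, for every $\G\in W\cap C(\R)$, condition \eqref{stab} with $p=\infty$ may equivalently be imposed on $l^\infty(\Gamma)$, on $c_0(\Gamma)$, or on finitely supported sequences. This recovers the remaining equivalences of \cite[Theorem 5.1]{uz}.
\end{remark}

\end{document}
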